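\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\uM}{\underline{\mathcal{M}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\mmod}{\mathrm{mod}\mbox{-}}
\newcommand{\lmod}{\mbox{-}\mathrm{mod}}
\newcommand{\unmod}{\underline{\mathrm{mod}}\mbox{-}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lrt}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
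\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[Balancing defects]{Balancing Defects: a Short Proof for Monomorphism Categories of $n$-Cluster Tilting Subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be an artin algebra and let $\M\subseteq\mmod\La$ be $n$-cluster tilting. Asadollahi, Hafezi and Sadeghi defined two functors $\Phi$ and $\Psi$ from the monomorphism category of $\M$ to $\mmod\uM$. They proved that $\Psi$ is full, dense and objective, that the same holds for $\Phi$ if $\La$ is self-injective, and that $\Phi$ is stably the $n$-th syzygy of $\Psi$ if moreover $\M$ is $n\Z$-cluster tilting. We give a short, self-contained proof. The functor $\Phi$ is treated by a direct computation. The other two assertions are read off from the Hom complex of two $n$-exact sequences: degree $0$ gives the assertion on $\Psi$, and degrees $1,\dots,n$ give the syzygy formula. No recollement and no $n$-abelian, triangulated or $(n+2)$-angulated structure is used.
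\end{abstract}

\maketitle

\section{Introduction}

Let $\La$ be an artin algebra and $\mmod\La$ its category of finitely generated modules. A homomorphism $f$ of modules presents a functor, namely the cokernel of $\Hom_\La(-,f)$. This passage from morphisms to functors goes back to Auslander \cite{Au}. For a truncated polynomial ring, Ringel and Zhang \cite{RZ} derived from it two functors from the submodule category to the modules over the stable Auslander algebra. Each identifies its target with a quotient of its source, and stably one is the syzygy of the other. Eir\'{\i}ksson \cite{E} extended this to self-injective algebras of finite representation type. Lin \cite{L} obtained the equivalences for Frobenius exact categories, and Chen and Le \cite{CL} recovered them from morphic enhancements.

Asadollahi, Hafezi and Sadeghi \cite{AHS} replaced $\mmod\La$ by an $n$-cluster tilting subcategory $\M$ in the sense of Iyama \cite{I1}. They defined functors
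\[\Phi,\ \Psi:\CS(\M)\lrt\mmod\uM\]
on the category of monomorphisms between objects of $\M$. Let $\CU$ be the additive closure in $\CS(\M)$ of the identities $1_M$ and the monomorphisms with projective target. Let $\CV$ be the additive closure of the identities $1_M$ and the maps $0\to M$, and let $\CW$ be that of $\CU\cup\CV$. Their main theorem has three parts.
\begin{itemize}
\item[$(i)$] For $\La$ self-injective, $\Phi$ is full, dense and objective, and gives an equivalence $\CS(\M)/\CU\simeq\mmod\uM$ \cite[3.3.1, 3.3.2]{AHS}.
\item[$(ii)$] For arbitrary $\La$, $\Psi$ is full, dense and objective, and gives an equivalence $\CS(\M)/\CV\simeq\mmod\uM$ \cite[4.1, 4.2]{AHS}.
\item[$(iii)$] For $\La$ self-injective and $\M$ $n\Z$-cluster tilting, the induced functors $\CS(\M)/\CW\to\unmod\uM$ satisfy $\underline\Phi\cong\Omega^n_{\uM}\circ\underline\Psi$ \cite[5.3]{AHS}.
\end{itemize}

In \cite{AHS} each part has its own tools. Part $(i)$ passes through functors of projective dimension at most one, a recollement, and the vanishing of an extension group of functors. Part $(ii)$ rests on Jasso's $n$-abelian structure and his comparison lemma \cite{J}. Part $(iii)$ uses the theorem of Geiss, Keller and Oppermann \cite{GKO} that makes $\uM$ an $(n+2)$-angulated category. Equivalences of the kind in $(i)$ and $(ii)$ are also known for exact and $n$-exact categories \cite[\S\S3.2, 4.5]{L} and for $n$-exangulated categories \cite{HMZZ,Z}. To obtain $(ii)$ in that way one must first know that $\M$ carries such a higher structure. The exact sequence behind $(iii)$ can also be extracted from a further result, the long exact $\Ext$ sequence of Iyama and Jasso \cite[2.15]{IJ}.

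The point of this paper is that $(ii)$ and $(iii)$ come from a single computation. Let $A$ and $B$ be $n$-exact sequences. Apply the covariant defect $A_*$ to the complex $B$, and the contravariant defect $B^*$ to the complex $A$. Both results compute the cohomology of the Hom complex from $A$ to $B$, so
\[H^i(A_*(B))\cong H^i(B^*(A)).\]
For $i=0$ this shows at once that $\Psi$ is well defined, that it is full, and which morphisms it kills. For $1\le i\le n$ the right side is zero whenever $A$ has projective middle terms, and this gives $(iii)$. Part $(i)$ takes a few lines once $\Phi$ is written as a cokernel over the stable category. We use only Yoneda's lemma and elementary homological algebra, and we include a proof of the existence of the required $n$-exact sequences.

Several ingredients are borrowed. The double complex argument is the classical one for balancing derived functors \cite[Chapter V]{CE}. Defects are due to Auslander, and in the higher setting to Jasso and Kvamme \cite{JK}. An $n$-exact sequence is viewed as a resolution of its defect in \cite{AHS,K,L}, among other places. The density arguments are those of \cite{AHS}. The manipulations with commutative squares in Sections \ref{Phi} and \ref{Psi} are variants of those in \cite[\S3]{L}, \cite[\S3]{Z} and \cite[\S4]{AHS}; in particular I claim no new idea for $(i)$. The contribution is the use of the balancing isomorphism to prove $(ii)$ and $(iii)$ together, without the structure theorems mentioned above.

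Section \ref{Pre} fixes notation and constructs $n$-exact sequences. Parts $(i)$, $(ii)$ and $(iii)$ are proved in Sections \ref{Phi}, \ref{Psi} and \ref{Comp}. Section \ref{Dual} records the dual statements and one application.

\section{Preliminaries}\label{Pre}

We fix an integer $n\ge1$, an artin algebra $\La$ and an $n$-cluster tilting subcategory $\M$ of $\mmod\La$. Thus $\M$ is a full subcategory, every module has a left and a right $\M$-approximation, and for a module $Y$
\begin{align*}
Y\in\M&\iff\Ext^i_\La(\M,Y)=0\ \text{ for }0<i<n\\
&\iff\Ext^i_\La(Y,\M)=0\ \text{ for }0<i<n.
\end{align*}
In particular $\M$ contains the projective and the injective modules. We write $\uM$ for the quotient of $\M$ by the maps that factor through a projective module. Additive closures are taken under finite direct sums and direct summands.

\begin{para}{\sc Higher homological algebra.}
A complex
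\[A:\quad 0\lrt A^0\xrightarrow{\,d^0\,}A^1\lrt\cdots\lrt A^n\xrightarrow{\,d^n\,}A^{n+1}\lrt0\]
with terms in $\M$ has the \emph{defects} $A^*=\Coker\M(-,d^n)$ and $A_*=\Coker\M(d^0,-)$. It is \emph{$n$-exact} \cite{J} if for all $X\in\M$ both of the following sequences are exact:
\begin{gather}
0\to\M(X,A^0)\to\cdots\to\M(X,A^{n+1})\to A^*(X)\to0,\label{contra}\\
0\to\M(A^{n+1},X)\to\cdots\to\M(A^0,X)\to A_*(X)\to0.\label{co}
\end{gather}
Such a complex is exact: take $X=\La$ in \eqref{contra} and an injective cogenerator in \eqref{co}. The next lemma is standard; see \cite[Lemma 3.5]{I2} and \cite[Theorem 3.16]{J}.
\end{para}

\begin{lemma}\label{exist}
Every exact sequence $0\to A^0\to\cdots\to A^{n+1}\to0$ with terms in $\M$ is $n$-exact. Every surjection in $\M$ is the map $d^n$ of such a sequence, and every injection in $\M$ is the map $d^0$ of one.
\end{lemma}

\begin{proof}
Let $A$ be an exact sequence with $A^1,\dots,A^{n+1}\in\M$ and $A^0$ any module. Put $Z^i=\Ker d^i$, so that $Z^1\cong A^0$, and let $X\in\M$. The complex $\Hom_\La(X,A)$ is exact in degrees $0$ and $1$. For $0<i<n$, dimension shifting along the sequences $0\to Z^k\to A^k\to Z^{k+1}\to0$ gives
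\[H^{i+1}\Hom_\La(X,A)\cong\Ext^1_\La(X,Z^i)\cong\cdots\cong\Ext^i_\La(X,A^0).\]
So $A^0\in\M$ if and only if $\Hom_\La(X,A)$ is exact in degrees $\le n$ for all $X\in\M$.

The `only if' direction is \eqref{contra}. Now let $d^n$ be a given surjection. For $i=n-1,\dots,1$ in turn, choose a right $\M$-approximation $A^i\to Z^{i+1}$; it is surjective because $\La\in\M$. Put $A^0=Z^1$. Then $A^0\in\M$ by the `if' direction. The exactness of \eqref{co} and the claim on injections are dual.
\end{proof}

\begin{para}{\sc Monomorphism category.}
The objects of $\CS(\M)$ are the injective maps between modules in $\M$. A morphism from $f:A^0\to A^1$ to $g:B^0\to B^1$ is a pair $(a,b)$ of maps $a:A^0\to B^0$ and $b:A^1\to B^1$ with $ga=bf$. Each map $s:A^1\to B^0$ gives a morphism $(sf,gs)$, which factors as
\begin{equation}\label{null}
f\xrightarrow{\ (f,1)\ }1_{A^1}\xrightarrow{\ (s,gs)\ }g.
\end{equation}
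The subcategories $\CU$, $\CV$ and $\CW$ are those defined in the introduction.
\end{para}

\begin{para}{\sc Functor category.}\label{functors}
The category $\mmod\uM$ consists of the functors isomorphic to $\Coker\uM(-,h)$ for some $h:X\to Y$ in $\M$. For $G\in\mmod\uM$, Yoneda's lemma gives
\begin{equation}\label{yoneda}
\Hom(\Coker\uM(-,h),G)=\Ker\big(G(h):G(Y)\to G(X)\big).
\end{equation}
Enlarging $X$ or $Y$ by a projective summand does not change $\Coker\uM(-,h)$, so $h$ may always be taken surjective. In that case every map from a projective module to $Y$ lifts along $h$, and hence $\Coker\uM(-,h)=\Coker\M(-,h)$. By Lemma \ref{exist}, \emph{the objects of $\mmod\uM$ are, up to isomorphism, the defects $A^*$ of the $n$-exact sequences.}

Since $h$ is surjective exactly when $\Coker\M(-,h)$ vanishes at $\La$, these are also the finitely presented functors on $\M$ that vanish on projective modules, as in \cite{AHS}. As $\M$ has weak kernels, they form an abelian category in which exactness is checked pointwise \cite{Au}. The functors $\uM(-,Y)$ are projective in it. We denote its quotient by the projectives by $\unmod\uM$, and the syzygy functor of this quotient by $\Omega_{\uM}$.
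\end{para}

\begin{para}{\sc Objective functors.}\label{objective}
An additive functor $H:\mathcal X\to\mathcal Y$ is \emph{objective} \cite{RZ} if each morphism that it kills factors through a \emph{kernel object}, that is, an object that it kills.

Suppose that $H$ vanishes on an additively closed subcategory $\CK$, and that each morphism killed by $H$ is a sum of morphisms factoring through objects of $\CK$. Then $H$ is objective. Applying the hypothesis to identity morphisms shows that $\CK$ contains all kernel objects. The induced functor $\mathcal X/\CK\to\mathcal Y$ is faithful, so it is an equivalence if $H$ is full and dense.
\end{para}

\section{The functor $\Phi:\CS(\M)\lrt\mmod\uM$}\label{Phi}

We set
\[\Phi(f)=\Coker\uM(-,f),\]
with the evident action on morphisms. In \cite{AHS}, $\Phi(f)$ is defined by applying the left adjoint of the inclusion $\mmod\uM\subseteq\mmod\M$ to $\Coker\M(-,f)$. The two definitions agree, because the maps from either cokernel to a functor $G\in\mmod\uM$ are naturally identified with $\Ker G(f)$.

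\begin{theorem}\label{ThPhi}
If $\La$ is self-injective, then $\Phi$ is full, dense and objective, and its kernel objects are exactly the objects of $\CU$.
\end{theorem}

\begin{proof}
Let $f:A^0\to A^1$ and $g:B^0\to B^1$ be objects of $\CS(\M)$. Choose an embedding $j:A^1\to I$ with $I$ projective. Since projective modules are injective, a map starting at $A^1$ factors through a projective if and only if it factors through $j$. The same holds for $A^0$ and $jf$.

\emph{Full.} By \eqref{yoneda}, a morphism $\Phi(f)\to\Phi(g)$ is the class $[b]\in\Phi(g)(A^1)$ of a map $b:A^1\to B^1$ such that $bf=ga+pjf$ for some $a$ and $p$. Then $(a,b-pj)$ is a morphism $f\to g$, and its image under $\Phi$ is $[b-pj]=[b]$.

\emph{Dense.} Given $h:X\to Y$ in $\M$, choose an embedding $e:X\to P$ with $P$ projective. Then $\binom he:X\to Y\oplus P$ lies in $\CS(\M)$, and $\Phi$ sends it to $\Coker\uM(-,h)$.

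\emph{Objective.} Clearly $\Phi$ vanishes on $\CU$. If $\Phi(a,b)=0$, then $b=gs+pj$ for some $s$ and $p$, and so $g(a-sf)=pjf$. Thus $(a,b)$ is the sum of \eqref{null} and the composite
\[f\xrightarrow{\ (1,j)\ }jf\xrightarrow{\ (a-sf,\,p)\ }g.\]
Both $1_{A^1}$ and $jf$ lie in $\CU$, so \ref{objective} applies.
\end{proof}

In view of \ref{objective}, this has the following consequence.

\begin{corollary}
If $\La$ is self-injective, then $\Phi$ induces $\CS(\M)/\CU\simeq\mmod\uM$.
\end{corollary}

\section{The functor $\Psi:\CS(\M)\lrt\mmod\uM$}\label{Psi}

Here $\La$ need not be self-injective. Two $n$-exact sequences $A$ and $B$ give two complexes, which we both place in degrees $0,\dots,n+1$:
\begin{align*}
A_*(B):&\quad A_*(B^0)\lrt A_*(B^1)\lrt\cdots\lrt A_*(B^{n+1}),\\
B^*(A):&\quad B^*(A^{n+1})\lrt B^*(A^n)\lrt\cdots\lrt B^*(A^0).
\end{align*}

\begin{lemma}[Balancing]\label{balance}
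There are isomorphisms $H^i(A_*(B))\cong H^i(B^*(A))$ for all $i$. For every chain map $u:A\to B$, the isomorphism in degree $0$ sends $[u^0]$ to $[u^{n+1}]$.
\end{lemma}

\begin{proof}
Let $T$ be the total complex of the double complex $\M(A^p,B^q)$. An element of $T^i$ is a family $u=(u^p:A^p\to B^{p+i})_p$, and its differential is $du-(-1)^iud$. Consider
\[A_*(B)\xleftarrow{\ \lambda\ }T\xrightarrow{\ \rho\ }B^*(A),\qquad\lambda(u)=[u^0],\quad\rho(u)=[u^{n+1-i}]\quad(u\in T^i).\]
Since $\lambda$ kills the term $ud$ and $\rho$ kills the term $du$, both are chain maps, once the differential of $B^*(A)$ in degree $i$ is given the sign $-(-1)^i$. These signs do not affect cohomology.

Filter $T$ and $A_*(B)$ by $q$. On the $q$-th subquotient, $\lambda$ is the augmentation $\M(A,B^q)\to A_*(B^q)$, which is a quasi-isomorphism by \eqref{co}. The filtration is finite, so $\lambda$ is a quasi-isomorphism by the five lemma. In the same way, filter $T$ and $B^*(A)$ by $p$. On the $p$-th subquotient, $\rho$ is the augmentation $\M(A^p,B)\to B^*(A^p)$, so $\rho$ is a quasi-isomorphism by \eqref{contra}.

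The required isomorphism is $H^i(\rho)H^i(\lambda)^{-1}$. The last assertion holds because chain maps are the $0$-cocycles of $T$.
\end{proof}

We recall the definition of $\Psi$ from \cite{AHS}. For each $f\in\CS(\M)$ choose an $n$-exact sequence $A$ with first map $f$, and put $\Psi(f)=A^*$. Let $B$ be the sequence chosen for $g$. A morphism $(a,b):f\to g$ extends to a chain map $u:A\to B$ with $u^0=a$ and $u^1=b$. Indeed, once $u^i$ is constructed for some $1\le i\le n$, we have $du^id=ddu^{i-1}=0$, and \eqref{co} provides $u^{i+1}$ with $u^{i+1}d=du^i$. The morphism $\Psi(a,b):A^*\to B^*$ is the one induced by $u^{n+1}$.

By \eqref{yoneda} we have $H^0(B^*(A))=\Hom(A^*,B^*)$. Writing out $H^0(A_*(B))$ as well, we see that Lemma \ref{balance} in degree $0$ is an isomorphism
\begin{equation}\label{zero}
\frac{\{a:A^0\to B^0\mid ga=bf\text{ for some }b\}}{\{sf\mid s:A^1\to B^0\}}\ \xrightarrow{\ \sim\ }\ \Hom(\Psi(f),\Psi(g))
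\end{equation}
that sends $[a]$ to $\Psi(a,b)$. In particular $\Psi(a,b)$ does not depend on $u$. Sums and composites of extensions are again extensions, so $\Psi$ is an additive functor. Extending identity morphisms shows that other choices of the sequences give an isomorphic functor.

\begin{theorem}\label{ThPsi}
For every artin algebra $\La$, the functor $\Psi$ is full, dense and objective, and its kernel objects are exactly the objects of $\CV$.
\end{theorem}

\begin{proof}
Fullness is the surjectivity of \eqref{zero}, and density was shown in \ref{functors}. The left side of \eqref{zero} is zero when $f$ is a split monomorphism. Taking $g=f$, we see that $\Psi$ vanishes on $\CV$.

If $\Psi(a,b)=0$, then $a=sf$ for some $s$ by the injectivity of \eqref{zero}, and so $(b-gs)f=0$. Thus $(a,b)$ is the sum of \eqref{null} and the composite
\[f\xrightarrow{\ (0,\,b-gs)\ }(0\to B^1)\xrightarrow{\ (0,1)\ }g.\]
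Both $1_{A^1}$ and $0\to B^1$ lie in $\CV$, so \ref{objective} applies.
\end{proof}

Again \ref{objective} turns the theorem into an equivalence.

\begin{corollary}
The functor $\Psi$ induces $\CS(\M)/\CV\simeq\mmod\uM$.
\end{corollary}

\section{Comparison}\label{Comp}

Now let $\La$ be self-injective and let $\M$ be \emph{$n\Z$-cluster tilting} \cite{IJ}, which means that $\Omega_\La^{-n}\M\subseteq\M$. This is equivalent to $\Omega_\La^n\M\subseteq\M$, since both conditions say that $\Ext_\La^{n+i}(\M,\M)=0$ for $0<i<n$.

\begin{para}\label{resolution}
Let $X\to P$ be an embedding of $X\in\M$ in a projective module. Continue it to an injective resolution of $X$ and truncate, to get an exact sequence
\[A:\quad0\lrt X\lrt A^1\lrt\cdots\lrt A^n\lrt L\lrt0\]
in which $A^1=P$ and all of $A^1,\dots,A^n$ are projective-injective. The module $L$ is $\Omega_\La^{-n}X$ up to an injective summand, so $L\in\M$ and $A$ is $n$-exact by Lemma \ref{exist}. A map starting at $X$ factors through a projective if and only if it extends to $A^1$, and dually for maps ending at $L$. Hence
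\[A_*=\uM(X,-)\qquad\text{and}\qquad A^*=\uM(-,L).\]
In particular $\Psi(X\to P)$ is projective. So is $\Phi(0\to M)=\uM(-,M)$, and the remaining values of $\Phi$ and $\Psi$ on the generators of $\CW$ are zero. We therefore have induced functors $\underline\Phi,\underline\Psi:\CS(\M)/\CW\to\unmod\uM$.
\end{para}

\begin{theorem}\label{ThComp}
If $\La$ is self-injective and $\M$ is $n\Z$-cluster tilting, there is a natural isomorphism $\underline\Phi\cong\Omega^n_{\uM}\circ\underline\Psi$.
\end{theorem}

\begin{proof}
Let $B$ be the $n$-exact sequence chosen for $g\in\CS(\M)$. Given $X\in\M$, take $A$ as in \ref{resolution}. The functor $B^*$ vanishes on projective modules, so the complex $B^*(A)$ is zero in degrees $1,\dots,n$. By Lemma \ref{balance}, the complex $A_*(B)=\uM(X,B)$ is exact in these degrees.

The first map of $\uM(-,B)$ has cokernel $\Phi(g)$, and the last has cokernel $\Psi(g)$ by \ref{functors}. We obtain an exact sequence
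\[0\lrt\Phi(g)\lrt\uM(-,B^2)\lrt\cdots\lrt\uM(-,B^{n+1})\lrt\Psi(g)\lrt0\]
with $n$ projective middle terms. A chain map extending a morphism $(a,b)$ of $\CS(\M)$ induces a morphism of these sequences, with $\Phi(a,b)$ and $\Psi(a,b)$ at the two ends. Since $\Omega^n_{\uM}$ can be computed, on objects and on morphisms, from any projective resolutions, this gives the natural isomorphism.
\end{proof}

\section{Dual statements and an application}\label{Dual}

Let $\CF(\M)$ be the category of surjections between modules in $\M$. Let $\oM$ be the quotient of $\M$ by the injective modules, and $\oM\lmod$ the category of finitely presented covariant functors on it.

The standard duality $D$ takes $\M$ to an $n$-cluster tilting subcategory of $\mmod\La^{\op}$, and it preserves the hypotheses of Sections \ref{Phi} and \ref{Comp}. It identifies $\CF(\M)^{\op}$ with $\CS(D\M)$, and $\oM\lmod$ with $\mmod\underline{D\M}$. Theorems \ref{ThPhi}, \ref{ThPsi} and \ref{ThComp} therefore carry over to the functors $\CF(\M)^{\op}\to\oM\lmod$ of \cite[\S6]{AHS}. These are $\Phi'(h)=\Coker\oM(h,-)$ and $\Psi'(h)=A_*$, where $A$ is an $n$-exact sequence with last map $h$.

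The proof of Lemma \ref{balance} also contains the higher Auslander duality of \cite[Corollary 7.2]{AHS}; compare \cite[Proposition 4.35]{L} and \cite{HMZZ}.

\begin{corollary}
For every artin algebra $\La$ and every $n$-cluster tilting subcategory $\M$, the assignment $A^*\mapsto A_*$ defines a duality $\mmod\uM\to\oM\lmod$.
\end{corollary}

\begin{proof}
The group $H^0(T)$ consists of the homotopy classes of chain maps $A\to B$. By Yoneda's lemma, $\rho$ and $\lambda$ identify it with $\Hom(A^*,B^*)$ and with $\Hom(B_*,A_*)$. So $A\mapsto A^*$ and $A\mapsto A_*$ are fully faithful on the homotopy category of $n$-exact sequences, the second contravariantly. They are dense by \ref{functors} and its dual.
\end{proof}

\end{document}
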